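\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dcX}{\vec{\mathcal{X}}}

\title{Set-defined graph classes: $\chi$-unboundedness without shift graphs}
\author{Claude}
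\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary graph class is set-defined if its vertices can be represented by tuples of a fixed length so that adjacency is a fixed Boolean function of the equalities between entries. Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev proved that shift graphs are the only obstruction to $\chi$-boundedness in full set-defined classes. They conjectured that every $\chi$-unbounded set-defined class contains shift graphs of unbounded chromatic number.

We disprove this conjecture, and show that no class of bounded VC-dimension can take the place of shift graphs in it. For every bipartite graph $H$ we construct a set-defined class, of arbitrarily large odd girth and unbounded chromatic number, in which every graph with no induced copy of $H$ is $3$-colorable. We also determine the dimension in which the conjecture first fails: it is true for pairs and false for triples, even for unions of two shift graphs.

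The construction is explicit and rests on first-fit colorings of paths. As a by-product, it gives a short deterministic proof of the recent negative solution to the Erd\H{o}s--Hajnal problem on subgraphs of large girth and large chromatic number.
\end{abstract}

\section{Introduction}

A graph class is \emph{$\chi$-bounded} if the chromatic number of its graphs is bounded by a function of their clique number. For a family of well-structured classes, one hopes to explain every failure of $\chi$-boundedness by a short list of obstructions. For instance, Burling graphs are the only obstruction among classes of string graphs~\cite{ABD26} and among classes closed under induced minors~\cite{HIMW26}.

Set-defined classes are a natural place to look for such a list. Their vertices are tuples of a fixed length, and adjacency depends only on which entries of two tuples coincide. They were studied in~\cite{JNOS20} as a dense counterpart of classes of bounded degeneracy. They also correspond to the communication problems that can be solved with a constant number of Equality queries~\cite{HHH23,HWZ25}. The basic $\chi$-unbounded example is the class of shift graphs~\cite{EH68}.

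Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev~\cite{ABHSZ26} showed that this example governs the \emph{full} set-defined classes, those consisting of all graphs that a given rule can produce. Such a class is $\chi$-unbounded exactly when it contains all $d$-dimensional shift graphs for some $d\ge2$. For an arbitrary $\chi$-unbounded set-defined class, they found witnesses of a looser kind: unions of boundedly many graphs that are homomorphic to shift graphs. They conjectured that shift graphs themselves can always be found.

In this work we show that the conjecture is false. More generally, any list of obstructions for set-defined classes must generate all bipartite graphs as induced subgraphs.

\subsection{Our results}

All graphs and digraphs are finite and loopless, and all classes are hereditary. The chromatic and clique numbers of a digraph are those of its underlying graph. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$.

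\begin{definition}[Set-defined classes]
Let $f$ be a Boolean function of $d^2$ variables. The \emph{realization} of $f$ over a finite set $V\subseteq\N^d$ is the digraph on $V$ with an arc $u\to w$, for distinct $u$ and $w$, whenever $f$ accepts the truth values of the $d^2$ statements $u_i=w_j$. A class of digraphs is \emph{$d$-dimensional set-defined} if, for a single $f$, each member is isomorphic to a realization of $f$. The same term is used for the class of underlying graphs.
\end{definition}

A \emph{shift digraph} is a digraph isomorphic to one whose vertices are pairs $(a,b)$ of integers with $a<b$, and in which $(a,b)\to(a',b')$ exactly when $b=a'$. Its underlying graph is a \emph{shift graph}. Its \emph{symmetrization} is obtained by adding the reverse of every arc.

\begin{conjecture}[{\cite[Section~1.2]{ABHSZ26}}]\label{conj}
In every $\chi$-unbounded set-defined class of digraphs, the members that are shift digraphs or symmetrized shift digraphs have unbounded chromatic number.
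\end{conjecture}

Our main result says that any prescribed bipartite graph can be made unavoidable.

\begin{theorem}\label{thm:main}
For every bipartite graph $H$ and every $g\in\N$ there is a set-defined graph class $\cX$ such that
\begin{enumerate}[label=(\roman*)]
\item no graph in $\cX$ has an odd cycle of length at most $g$;
\item $\cX$ has unbounded chromatic number;
\item every $H$-free graph in $\cX$ is $3$-colorable.
\end{enumerate}
If $H$ has an edge, then $\cX$ can be taken to be $(|E(H)|+1)$-dimensional.
\end{theorem}

Every class of unbounded chromatic number contains an odd cycle. Hence the constant $3$ is optimal whenever $H$ is not a disjoint union of paths.

Call a hereditary graph class $\cO$ a \emph{witness class} if $\cX\cap\cO$ has unbounded chromatic number for every $\chi$-unbounded set-defined class $\cX$. Conjecture~\ref{conj} would make shift graphs a witness class.

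\begin{corollary}\label{cor:witness}
Every witness class contains all bipartite graphs, and so has unbounded VC-dimension. Moreover, for every $d$ there is a set-defined class of triangle-free graphs of unbounded chromatic number in which every $d$-dimensional set-defined graph is $3$-colorable.
\end{corollary}

So the conjecture cannot be repaired by adding Burling graphs, graphs of large girth, or finitely many other set-defined or edge-stable classes to the list of obstructions. The second statement shows that every increase in the permitted dimension of the obstructions is defeated by some set-defined class.

We also locate the dimension in which the conjecture breaks down.

\begin{theorem}\label{thm:dim3}
There is a $3$-dimensional set-defined class $\dcX$ of digraphs such that
\begin{enumerate}[label=(\roman*)]
\item each member is a union of two shift digraphs and has a triangle-free underlying graph;
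\item $\dcX$ has unbounded chromatic number;
\item each member whose underlying graph is a shift graph is $3$-colorable.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dim2}
Conjecture~\ref{conj} holds for classes of dimension at most $2$.
\end{proposition}

Theorem~\ref{thm:dim3} refutes both Conjecture~\ref{conj} and its undirected version. The rule that defines the class is very simple: $(u_1,u_2,u_3)\to(w_1,w_2,w_3)$ if and only if $w_1\in\{u_2,u_3\}$.

\subsection{Discussion \& open problems}

\paragraph{Non-bipartite graphs.}
Our graphs are homomorphic to shift graphs, so they are consistent with the decomposition theorem of~\cite{ABHSZ26}. We do not know whether any non-bipartite graph can be made unavoidable as in Theorem~\ref{thm:main}.

\begin{problem}
Do the triangle-free graphs form a witness class? Do the graphs of odd girth at least $g$, for every $g$?
\end{problem}

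A positive answer to the second question, together with Theorem~\ref{thm:main}, would show that the $H$-free graphs form a witness class if and only if $H$ is not bipartite. Steiner~\cite{Ste26} proved the corresponding odd-girth statement for subgraphs of arbitrary graphs.

\paragraph{Subgraphs.}
Our graphs do contain shift graphs of large chromatic number as subgraphs that are not induced. The following weakening of Conjecture~\ref{conj} therefore remains open.

\begin{problem}
Let $\cX$ be a set-defined class with bounded clique number and unbounded chromatic number. Must the shift graphs that occur as subgraphs of members of $\cX$ have unbounded chromatic number?
\end{problem}

\subsection{Overview of proof strategies}

\paragraph{Layered digraphs.}
In Section~\ref{sec:layered} we build a digraph $D$ with $n$ levels. A vertex of level $m$ is a list of $m$ long increasing sequences, which we call windows. An arc discards some of the windows and shifts each remaining one by one step. A product Ramsey argument gives $\chi(D)\ge n$.

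\paragraph{First-fit colorings.}
The label of a vertex is a short block in the middle of its last window. Suppose that on each level we select a set of labels whose chromatic number, in the shift graph on labels, is bounded in terms of the size of the lower levels. We prove that the vertices with selected labels induce a $3$-colorable subdigraph. The reason is that first-fit colors a path with three colors however many rounds it takes, and that the windows are long enough to simulate it. In effect, \emph{every vertex} of a lower level may contribute its own selection, at no cost in the number of colors.

\paragraph{From $H$-free sets to labels.}
In Section~\ref{sec:forcing} we modify the line digraph of $D$. The complete bipartite graph between the arcs entering and leaving a vertex $v$ is replaced by a bipartite graph that depends on the labels. If the labels used at $v$ by an induced subgraph have large chromatic number, then the subgraph contains $H$. Otherwise they form a selection of the kind just described. Section~\ref{sec:dimension} adapts this argument to dimension $3$.

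\subsection{Related work}

Carbonero, Hompe, Moore and Spirkl~\cite{CHMS23} constructed $K_4$-free graphs of large chromatic number whose triangle-free induced subgraphs are $4$-colorable; see also~\cite{BDW24}. The result closest to Theorem~\ref{thm:main} is due to Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama and Tan~\cite{GIP24}. For every graph $F$ with an edge, they construct graphs of clique number $\omega(F)$ and arbitrarily large chromatic number whose $F$-free induced subgraphs have chromatic number bounded in terms of $F$. They join vertices according to distances modulo a prime along arbitrarily long directed paths. This creates arbitrarily large half-graphs, so the resulting classes are not set-defined. We borrow from them the idea of encoding $H$ in a set of differences and finding it along a long directed path.

Kohlmeyer and Kruer~\cite{KK26} answered a question of Erd\H{o}s and Hajnal by constructing shift graphs of large chromatic number whose subgraphs without $4$-cycles have bounded chromatic number. Nguyen and Walczak~\cite{NW26} improved the bound to $3$. Both start from a random graph of Janzer, Steiner and Sudakov~\cite{JSS26} with layers of very different sizes, and exploit the sparsity of the subgraphs to be colored. We also use unbalanced layers, and our use of subsets of $\{1,2,3\}$ resembles a step in~\cite{NW26}. However, the subgraphs that we must color can keep a constant fraction of the arcs, so we need a different coloring argument.

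Local color reduction on paths, and its connection with shift graphs, go back to Cole and Vishkin~\cite{CV86} and Linial~\cite{Lin92}. Passing from colors of arcs to sets of colors at vertices is due to Harner and Entringer~\cite{HE72}.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]$ for $[1,b]$. For $d\ge2$, the digraph $\vec S(N,d)$ has as vertices the strictly increasing $d$-tuples over $[N]$. It has an arc $u\to w$ when $w_i=u_{i+1}$ for all $i<d$. We use two standard properties of these digraphs.

\begin{fact}[{\cite{EH68}; see~\cite[Lemmas~2.20--2.22]{HN04}}]\label{fact:shift}
Fix $d\ge2$. Then $\chi(\vec S(N,d))\to\infty$ as $N\to\infty$, and the underlying graph of $\vec S(N,d)$ has no odd cycle of length less than $2d+1$.
\end{fact}

\begin{observation}\label{obs:path}
An acyclic digraph with no directed path on $t+1$ vertices is $t$-colorable.
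\end{observation}
\begin{proof}
Color each vertex by the number of vertices in a longest directed path starting at it.
\end{proof}

\begin{observation}\label{obs:c4}
Let $u\to w$ be an arc of a shift digraph whose underlying graph has no $4$-cycle. Then $u$ has out-degree $1$ or $w$ has in-degree $1$.
\end{observation}
\begin{proof}
Suppose that $u\to w'$ and $u'\to w$, with $w'\ne w$ and $u'\neq u$. The second entries of $u,u'$ and the first entries of $w,w'$ all coincide. So $u'\to w'$, and $u,w,u',w'$ is a $4$-cycle.
\end{proof}

\section{Layered digraphs and first-fit colorings}\label{sec:layered}

In this section we construct the digraph $D$ and prove Theorem~\ref{thm:layered}, on which all our examples rest. We first give the construction and the lower bound on its chromatic number. We then record a locality property of first-fit and apply it twice, first within a window and then across levels.

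\subsection{The construction}

Fix integers $n,q\ge2$. A \emph{label} is a strictly increasing $q$-tuple of positive integers. For a finite set $A$ of labels, $\chi(A)$ denotes the chromatic number of the subdigraph induced by $A$ in $\vec S(N,q)$, for any sufficiently large $N$.

We define digraphs $J_1,\dots,J_n$ recursively, and put $V_m=V(J_1)\times\dots\times V(J_m)$. The set $V_0$ consists of the empty tuple. Given $J_1,\dots,J_{m-1}$, let
\[
M_m=|V_0|+\dots+|V_{m-1}|,\qquad T_m=2q^2M_m^2,\qquad \ell_m=T_m+3n+1.
\]
Let $J_m=\vec S(N_m,2\ell_m+q+1)$, where $N_m$ is chosen by Fact~\ref{fact:shift} so that
\begin{equation}\label{eq:ramsey}
\chi(J_m)>n^{n|V_{m-1}|}.
\end{equation}

We call the vertices of $J_m$ \emph{windows}, and write them as increasing maps $e\colon[-\ell_m,\ell_m+q]\to[N_m]$. Thus $e\to e'$ means that $e'(s)=e(s+1)$ for $-\ell_m\le s<\ell_m+q$. For $|s|\le\ell_m$, the label of $e$ at position $s$ is
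\[
e[s]=(e(s+1),\dots,e(s+q)).
\]
Labels at consecutive positions are joined by an arc of $\vec S(N_m,q)$. Moreover,
\begin{equation}\label{eq:shift}
e\to e'\quad\Longrightarrow\quad e'[s]=e[s+1]\ \text{ for }-\ell_m\le s<\ell_m .
\end{equation}

\begin{definition}[Layered digraph]
The digraph $D=D(n,q)$ has vertex set $V_1\cup\dots\cup V_n$, and the vertices in $V_m$ have \emph{level} $m$. For $x\in V_m$ and $v\in V_r$ there is an arc $x\to v$ if and only if $r<m$ and $x_i\to v_i$ in $J_i$ for every $i\le r$. The \emph{label} of $x\in V_m$ is $\lambda(x)=x_m[0]$.
\end{definition}

\begin{theorem}\label{thm:layered}
The digraph $D=D(n,q)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\chi(D)\ge n$, and the underlying graph of $D$ has no odd cycle of length at most $2n$.
\item For each $m\in[n]$, let $A_m$ be a finite set of labels with $\chi(A_m)\le T_m$. Call $x\in V_m$ \emph{active} if $\lambda(x)\in A_m$. Then the active vertices induce a $3$-colorable subdigraph. Furthermore, one can assign to every vertex $y$ a non-empty proper subset $\Phi(y)$ of $[3]$ so that
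\[
\Phi(x)\not\subseteq\Phi(v)\qquad\text{for every arc }x\to v\text{ with }x\text{ active}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:layered}(a)]
The map $x\mapsto x_1$ is a homomorphism from $D$ to $J_1$, and the dimension of $J_1$ exceeds $n$. So the statement on odd cycles follows from Fact~\ref{fact:shift}.

Suppose that $\varphi$ is a proper coloring of $D$ with $n-1$ colors. For $m=n,n-1,\dots,1$ in turn, we choose an arc $e_m\to e'_m$ of $J_m$ such that
\begin{equation}\label{eq:homog}
\varphi(y,e_m,e_{m+1},\dots,e_r)=\varphi(y,e'_m,e_{m+1},\dots,e_r)
\quad\text{for all }y\in V_{m-1}\text{ and }r\in[m,n].
\end{equation}
To do so, color each window $e$ of $J_m$ by the function $(y,r)\mapsto\varphi(y,e,e_{m+1},\dots,e_r)$. There are at most $n^{n|V_{m-1}|}$ such functions. By~\eqref{eq:ramsey} some arc is monochromatic, and it satisfies~\eqref{eq:homog}.

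Fix $r\in[n]$. Applying~\eqref{eq:homog} for $m=1,\dots,r$ with $y=(e'_1,\dots,e'_{m-1})$ gives
\[
\varphi(e_1,\dots,e_r)=\varphi(e'_1,\dots,e'_r).
\]
For every $m>r$, the digraph $D$ has the arc $(e_1,\dots,e_m)\to(e'_1,\dots,e'_r)$. Hence the $n$ colors $\varphi(e_1,\dots,e_m)$, $m\in[n]$, are pairwise distinct, a contradiction.
\end{proof}

\subsection{First-fit on the line}

A \emph{ranking} is a map $\rho\colon\Z\to\{1,2,\dots\}\cup\{\infty\}$ such that no two consecutive integers have the same finite rank. Its \emph{first-fit coloring} $\gamma_\rho$ is defined on the integers of finite rank, by induction on the rank. The color $\gamma_\rho(s)$ is the least positive integer that is not the color of a neighbor $s\pm1$ of smaller rank.

Clearly $\gamma_\rho$ takes values in $[3]$, and consecutive integers of finite rank get different colors. If $\gamma_\rho(s)=3$, then both neighbors of $s$ have finite rank, and their colors are $1$ and $2$.

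The next lemma says that a position of rank at most $t$ is unaffected by positions at distance more than $t$, and by the exact values of ranks larger than $t$.

\begin{lemma}\label{lem:local}
Let $\rho,\rho'$ be rankings, let $s,s'\in\Z$, and let $t\ge0$ be an integer. Suppose that
\[
\min\{\rho(s+j),t+1\}=\min\{\rho'(s'+j),t+1\}\qquad\text{whenever }|j|\le t.
\]
If $\rho(s)\le t$, then $\rho'(s')=\rho(s)$ and $\gamma_{\rho'}(s')=\gamma_\rho(s)$.
\end{lemma}
\begin{proof}
We use induction on $t$; the case $t=0$ is vacuous. Taking $j=0$ gives $\rho'(s')=\rho(s)$. Taking $j=\varepsilon\in\{-1,1\}$ shows that $\rho(s+\varepsilon)<\rho(s)$ if and only if $\rho'(s'+\varepsilon)<\rho'(s')$. When these inequalities hold, we have $\rho(s+\varepsilon)\le t-1$, and the hypothesis of the lemma holds for $s+\varepsilon$, $s'+\varepsilon$ and $t-1$. Hence $\gamma_\rho(s+\varepsilon)=\gamma_{\rho'}(s'+\varepsilon)$. So first-fit avoids the same colors at $s$ and at $s'$.
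\end{proof}

\subsection{Coloring the active vertices}

\begin{proof}[Proof of Theorem~\ref{thm:layered}(b)]
For each $m$, fix a proper coloring $\kappa_m\colon A_m\to[T_m]$.

\paragraph{Step 1: within a window.}
Let $e$ be a window of $J_m$. Say that $s\in\Z$ is \emph{marked in $e$} if $|s|\le\ell_m$ and $e[s]\in A_m$. Put $\rho_e(s)=\kappa_m(e[s])$ if $s$ is marked in $e$, and $\rho_e(s)=\infty$ otherwise. Since $\kappa_m$ is proper, $\rho_e$ is a ranking. Let $\eta_e$ be its first-fit coloring.

\begin{claim}\label{clm:one}
Let $e\to e'$ in $J_m$ and $|s|\le3n$. Then $s$ is marked in $e'$ if and only if $s+1$ is marked in $e$. In that case $\eta_{e'}(s)=\eta_e(s+1)$.
\end{claim}

Indeed, if $|j|\le T_m$ then $|s+j|\le\ell_m-1$, so $\rho_{e'}(s+j)=\rho_e(s+1+j)$ by~\eqref{eq:shift}. All finite ranks are at most $T_m$, so the claim follows from Lemma~\ref{lem:local} with $t=T_m$.

\paragraph{Step 2: across levels.}
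Let $y=(y_1,\dots,y_m)\in V_m$ and $s\in\Z$. If $s$ is marked in some $y_i$, take the least such $i$ and put
\[
\sigma_y(s)=3(i-1)+\eta_{y_i}(s).
\]
Otherwise put $\sigma_y(s)=\infty$. A finite value $\sigma_y(s)$ is at most $3m$, and it determines both $i$ and $\eta_{y_i}(s)$. Since each $\eta_{y_i}$ is proper, $\sigma_y$ is a ranking. Let $\theta_y$ be its first-fit coloring.

\begin{claim}\label{clm:two}
Let $x\to v$ be an arc of $D$, and let $s\in\{-1,0\}$. If $\sigma_v(s)<\infty$, then $\sigma_x(s+1)<\infty$ and $\theta_x(s+1)=\theta_v(s)$.
\end{claim}

To see this, let $r\le n-1$ be the level of $v$. Ranks up to $3r$ come from the first $r$ windows, and any later window of $x$ contributes only ranks larger than $3r$. Applying Claim~\ref{clm:one} to $x_i\to v_i$ for each $i\le r$, we obtain
\[
\min\{\sigma_v(j),3r+1\}=\min\{\sigma_x(j+1),3r+1\}\qquad\text{whenever }|j|\le3n.
\]
This range includes every $j$ within distance $3r$ of $s$. As $\sigma_v(s)\le3r$, the claim follows from Lemma~\ref{lem:local} with $t=3r$.

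\paragraph{Step 3: the colorings.}
If $x$ is active, then $0$ is marked in its last window, so $\theta_x(0)$ is defined. If $x\to v$ and both ends are active, then Claim~\ref{clm:two} gives $\theta_v(0)=\theta_x(1)\ne\theta_x(0)$. Thus $x\mapsto\theta_x(0)$ properly $3$-colors the active vertices.

For an arbitrary vertex $y$, define
\[
\Phi(y)=
\begin{cases}
\{3\} & \text{if }\sigma_y(0)=\infty,\\
\{\theta_y(0)\} & \text{if }\theta_y(0)\in\{1,2\},\\
[3]\setminus\{\theta_y(-1)\} & \text{if }\theta_y(0)=3.
\end{cases}
\]
In the last case $\theta_y(-1)$ is defined and lies in $\{1,2\}$. So $\Phi(y)$ is a non-empty proper subset of $[3]$.

Let $x\to v$ with $x$ active. Then $\Phi(x)$ contains $\theta_x(0)$ and meets $\{1,2\}$. We consider the three cases for $v$.
\begin{itemize}
\item If $\sigma_v(0)=\infty$, then $\Phi(v)=\{3\}$ does not contain $\Phi(x)$.
\item If $\theta_v(0)\in\{1,2\}$, then $\Phi(v)=\{\theta_x(1)\}$ by Claim~\ref{clm:two}. This set does not contain $\theta_x(0)$.
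\item If $\theta_v(0)=3$, then $\theta_v(-1)=\theta_x(0)$ by Claim~\ref{clm:two}. So again $\theta_x(0)\notin\Phi(v)$.
\end{itemize}
In each case $\Phi(x)\not\subseteq\Phi(v)$.
\end{proof}

\section{Forcing bipartite graphs in set-defined classes}\label{sec:forcing}

In this section we prove Theorem~\ref{thm:main}. We turn $D$ into a set-defined digraph $G$, give a criterion for an induced subdigraph of $G$ to be $3$-colorable, and check that $H$-free induced subgraphs satisfy it.

\subsection{The set-defined digraphs}

Let $D=D(n,q)$ and $N=\max_mN_m$, and let $P$ be a non-empty subset of $[q]$.

\begin{definition}
The vertices of $G=G(n,q,P)$ are the triples $u=(x,c,v)$, where $x\to v$ is an arc of $D$ and $c\in[N]$. The \emph{tail} of $u$ is the pair $(x,c)$. Its \emph{heads} are the pairs $(v,\lambda(x)_p)$ for $p\in P$. There is an arc $u\to u'$ if and only if the tail of $u'$ is a head of $u$. The \emph{level} of $u$ is the level of $x$.
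\end{definition}

Levels strictly decrease along the arcs of $G$.

\begin{lemma}\label{lem:G}
The digraph $G=G(n,q,P)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is isomorphic to a realization of the $(|P|+1)$-dimensional rule ``$u\to w$ if and only if $w_1\in\{u_2,\dots,u_{|P|+1}\}$''. It is a union of $|P|$ shift digraphs.
\item Its underlying graph has no odd cycle of length at most $2n$.
\item $\chi(G)\ge\log_2\log_2n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Number the pairs in $V(D)\times[N]$ injectively, giving smaller numbers to pairs of higher level. Represent a vertex of $G$ by the number of its tail followed by the numbers of its heads. A vertex is determined by its tail together with any one of its heads. So this representation is injective, and it realizes the stated rule. For a fixed $p\in P$, the tail and the head with index $p$ give an injective map from $V(G)$ to increasing pairs. Hence the arcs that use this head form a shift digraph.

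(b) The map $(x,c,v)\mapsto x$ is a homomorphism from $G$ to $D$. Apply Theorem~\ref{thm:layered}(a).

(c) Take a proper $k$-coloring of $G$. Let $B(y,c)$ be the set of colors of the vertices with tail $(y,c)$, and let
\[
\Psi(y)=\{B(y,c):c\in[N]\}.
\]
Consider an arc $x\to v$ of $D$, and put $c'=\lambda(x)_p$ for some $p\in P$. For every $c\in[N]$, the vertex $(x,c,v)$ is adjacent to all vertices with tail $(v,c')$. So its color lies in $B(x,c)\setminus B(v,c')$. It follows that $B(v,c')\in\Psi(v)\setminus\Psi(x)$. Thus $\Psi$ is a proper coloring of $D$ with at most $2^{2^k}$ colors, and $n\le2^{2^k}$.
\end{proof}

\subsection{A criterion for 3-colorability}

Fix $S\subseteq V(G)$. A vertex of $S$ is \emph{internal} if it has both an in-neighbor and an out-neighbor in $S$. For a vertex $v$ of $D$ and a level $m$ higher than that of $v$, define
\begin{align*}
\Lambda(v,m)&=\{\lambda(x): x\in V_m\text{ and }(x,c,v)\text{ is an internal vertex of }S\text{ for some }c\},\\
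C(v)&=\{c\in[N]:\text{some vertex of }S\text{ has tail }(v,c)\}.
\end{align*}
Since internal vertices have out-neighbors in $S$,
\begin{equation}\label{eq:cover}
\text{every }\lambda\in\Lambda(v,m)\text{ satisfies }\lambda_p\in C(v)\text{ for some }p\in P.
\end{equation}

\begin{lemma}\label{lem:criterion}
If $\chi(\Lambda(v,m))\le2q^2$ for all $v$ and $m$, then $G[S]$ is $3$-colorable.
\end{lemma}
\begin{proof}
Let $A_m$ be the union of the sets $\Lambda(v,m)$ over all vertices $v$ of level less than $m$. There are fewer than $M_m$ such vertices, so $\chi(A_m)\le2q^2M_m\le T_m$. Let $\Phi$ be given by Theorem~\ref{thm:layered}(b). If $(x,c,v)$ is internal, then $x$ is active.

We give each $u=(x,c,v)\in S$ a color from the following non-empty set:
\[
\begin{cases}
[3]\setminus\Phi(v) & \text{if $u$ has no in-neighbor in $S$},\\
\Phi(x)\setminus\Phi(v) & \text{if $u$ is internal},\\
\Phi(x) & \text{otherwise}.
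\end{cases}
\]
Consider an arc $(x,c,v)\to(v,c',v')$ of $G[S]$. Its first vertex has an out-neighbor in $S$, so its color is not in $\Phi(v)$. Its second vertex has an in-neighbor in $S$, so its color is in $\Phi(v)$. Hence the coloring is proper.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $H$ by a graph that contains it as an induced subgraph only strengthens (iii). So we may assume that $H$ has an edge. After adding isolated vertices, we may also assume that its parts are $\{\alpha_0,\dots,\alpha_{h-1}\}$ and $\{\beta_1,\dots,\beta_h\}$, where $h\ge2$. Put
\[
q=h^2,\qquad P=\{jh-i:\alpha_i\beta_j\in E(H)\}.
\]
The map $(i,j)\mapsto jh-i$ is a bijection from $[0,h-1]\times[h]$ to $[q]$. Hence $|P|=|E(H)|$, and
\begin{equation}\label{eq:encode}
jh-i\in P\iff\alpha_i\beta_j\in E(H).
\end{equation}

Let $\cX$ be the hereditary closure of the underlying graphs of the digraphs $G(n,q,P)$ with $n\ge\max\{g,2\}$. By Lemma~\ref{lem:G}, the class $\cX$ is $(|E(H)|+1)$-dimensional set-defined and satisfies (i) and (ii).

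To prove (iii), let $G=G(n,q,P)$, and suppose that $G[S]$ is not $3$-colorable. We find an induced copy of $H$ in its underlying graph. By Lemma~\ref{lem:criterion}, there are $v$ and $m$ with $\chi(\Lambda(v,m))>2q^2$. By~\eqref{eq:cover}, the set $\Lambda(v,m)$ is covered by the at most $q$ sets
\[
\Lambda_p=\{\lambda\in\Lambda(v,m):\lambda_p\in C(v)\},\qquad p\in P.
\]
So $\chi(\Lambda_p)>2q$ for some $p\in P$. By Observation~\ref{obs:path}, $\Lambda_p$ contains a directed path on $2q$ labels. That is, there are integers $a_1<\dots<a_{3q-1}$ such that
\[
\lambda^t:=(a_{t+1},\dots,a_{t+q})\in\Lambda_p\qquad\text{for every }t\in[0,2q-1].
\]

For each such $t$, choose a vertex $u^t\in S$ of the form $(x,c,v)$ with $x\in V_m$ and $\lambda(x)=\lambda^t$. By the definition of $\Lambda_p$, we have $a_r\in C(v)$ for every $r\in[p,2q-1+p]$. This range contains $[q,2q]$. So for each $r\in[q,2q]$ we can choose a vertex $w^r\in S$ with tail $(v,a_r)$.

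The chosen vertices are distinct. All the $u^t$ have level $m$, and all the $w^r$ have the level of $v$, which is smaller. So the only possible arcs among them go from some $u^t$ to some $w^r$. The heads of $u^t$ are the pairs $(v,a_{t+p'})$ with $p'\in P$. Therefore
\[
u^t\to w^r\iff r-t\in P.
\]
By~\eqref{eq:encode}, the assignment $\alpha_i\mapsto u^{q+i}$, $\beta_j\mapsto w^{q+jh}$ embeds $H$ as an induced subgraph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:witness}]
Suppose that a hereditary class $\cO$ omits a bipartite graph $H$. Let $\cX$ be the class given by Theorem~\ref{thm:main} for $H$ and $g=3$. It is triangle-free and $\chi$-unbounded. Every graph in $\cX\cap\cO$ is $H$-free, and hence $3$-colorable. So $\cO$ is not a witness class.

For the second statement, let $\cO$ be the hereditary class of all $d$-dimensional set-defined graphs, over all rules. A realization on $k$ vertices uses at most $dk$ values. So $\cO$ has at most $2^{2^{d^2}}(dk)^{dk}$ graphs on the vertex set $[k]$. For large $k$ this is less than $2^{\lfloor k^2/4\rfloor}$. Hence $\cO$ omits a bipartite graph, and the first paragraph applies.
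\end{proof}

\section{The smallest dimension of a counterexample}\label{sec:dimension}

We first show that two heads suffice to exclude shift graphs of large chromatic number. We then show that nothing similar happens in dimension $2$.

\subsection{Dimension three}

For a graph $K$, let $K^+$ be obtained by subdividing every edge once and attaching a new leaf to every subdividing vertex.

\begin{lemma}\label{lem:notshift}
If $K$ is a non-empty graph of minimum degree at least $3$, then $K^+$ is not a shift graph.
\end{lemma}
\begin{proof}
Suppose that some orientation of $K^+$ is a shift digraph. Since $K^+$ has no $4$-cycle, Observation~\ref{obs:c4} lets us charge each arc $u\to w$ to one of its ends: to $u$ if $u$ has out-degree $1$, and otherwise to $w$, which then has in-degree $1$. A vertex of degree at least $3$ cannot have both in-degree $1$ and out-degree $1$. So it is charged at most once.

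There are $2|E(K)|$ edges of $K^+$ that are not incident with a leaf. Their ends are $|V(K)|+|E(K)|$ vertices, each of degree at least $3$. Hence $|E(K)|\le|V(K)|$, which contradicts the assumption on the minimum degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim3}]
Let $\dcX$ be the hereditary closure of the digraphs $G(n,2,\{1,2\})$ with $n\ge2$. By Lemma~\ref{lem:G}, it is $3$-dimensional set-defined and satisfies (i) and (ii).

Let $G$ be one of these digraphs, and suppose that the underlying graph of $G[S]$ is a shift graph. Fix $v$ and $m$. By Lemma~\ref{lem:criterion}, it suffices to show that $\chi(\Lambda(v,m))\le4$. Labels are now pairs, so we may regard $\Lambda(v,m)$ as the edge set of a graph $L$ on $[N]$.

We claim that $L[C(v)]$ has no non-empty subgraph $K$ of minimum degree at least $3$. Suppose that it does. We choose vertices of $S$ as follows.
\begin{itemize}
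\item For each vertex $a$ of $K$, choose $w_a$ with tail $(v,a)$.
\item For each edge $ab$ of $K$ with $a<b$, choose an internal vertex $u_{ab}=(x_{ab},c_{ab},v)$ with $x_{ab}\in V_m$ and $\lambda(x_{ab})=(a,b)$.
\item For each such edge, choose an in-neighbor $z_{ab}$ of $u_{ab}$.
\end{itemize}
The vertices $x_{ab}$ are distinct, because their labels are. The last entry of $z_{ab}$ is $x_{ab}$, and the level of $z_{ab}$ exceeds $m$. So all the chosen vertices are distinct.

We now list the arcs among the chosen vertices. Every out-neighbor of $z_{ab}$ has first entry $x_{ab}$, so the only chosen one is $u_{ab}$. The chosen out-neighbors of $u_{ab}$ are exactly $w_a$ and $w_b$. The vertices $w_a$ have the lowest level among the chosen vertices, so they have no chosen out-neighbors. Thus the chosen vertices induce $K^+$ in the underlying graph. This contradicts Lemma~\ref{lem:notshift} and proves the claim.

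It follows that $L[C(v)]$ is $2$-degenerate, and hence $3$-colorable. By~\eqref{eq:cover}, the vertices outside $C(v)$ form an independent set of $L$. So $L$ has a proper $4$-coloring. Give each label $(a,b)\in\Lambda(v,m)$ the color of $a$. Two labels $(a,b)\to(b,b')$ then get different colors, since $ab$ is an edge of $L$. Therefore $\chi(\Lambda(v,m))\le4$.
\end{proof}

\subsection{Dimension two}

The following argument is a special case of the reductions in~\cite[Section~4]{ABHSZ26}. We include it for completeness.

\begin{proof}[Proof of Proposition~\ref{prop:dim2}]
Repeating the single entry turns a $1$-dimensional class into a $2$-dimensional one. So let $\dcX$ be $2$-dimensional and $\chi$-unbounded. For some $k$, its members of clique number at most $k$ have unbounded chromatic number.

Realize such a member over $V\subseteq\N^2$. We show that $V$ can be partitioned into a number of parts bounded in terms of $k$, each inducing a shift digraph or a symmetrized shift digraph. This proves the proposition. Edgeless digraphs are shift digraphs, and a clique can be split into at most $k$ singletons.

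Any two distinct vertices of the form $(a,a)$ have the same equality pattern. So these vertices form a clique or an independent set. Decreasing pairs are treated like increasing pairs after swapping the two coordinates. We may therefore assume that all pairs in $V$ are increasing.

For two distinct increasing pairs, exactly one of the following holds: they are disjoint; they have the same first entry; they have the same second entry; or they are \emph{consecutive}, meaning that the second entry of one is the first entry of the other.

Suppose first that the rule makes disjoint pairs adjacent. A maximal family of pairwise disjoint pairs then has at most $k$ members, so some set of at most $2k$ integers meets every pair. Hence $V$ splits into at most $4k$ sets, on each of which one coordinate is constant. Each such set is a clique or an independent set, and we are done.

Suppose now that disjoint pairs are non-adjacent. If the rule makes pairs with the same first entry adjacent, then each first entry occurs at most $k$ times. In that case we split $V$ into $k$ sets in which the first entries are distinct. We do the same for second entries. This gives at most $k^2$ parts in which only consecutive pairs can be adjacent. Each part induces an edgeless digraph, a shift digraph, a symmetrized shift digraph, or the reverse of a shift digraph. The last is again a shift digraph, via $(a,b)\mapsto(-b,-a)$.
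\end{proof}

\section{A further application: subgraphs without 4-cycles}

Erd\H{o}s and Hajnal asked whether every graph of sufficiently large chromatic number has a subgraph of large girth and large chromatic number. The negative answer is due to Kohlmeyer and Kruer~\cite{KK26}, and the optimal constant to Nguyen and Walczak~\cite{NW26}. Theorem~\ref{thm:layered} gives another proof of the negative answer. Its constant is weaker than that of~\cite{NW26}, but it uses no randomness.

\begin{proposition}
The underlying graph of $D(n,2)$ has chromatic number at least $n$, and each of its subgraphs without a $4$-cycle is $5$-colorable.
\end{proposition}
\begin{proof}
The first statement is Theorem~\ref{thm:layered}(a). Let $Q$ be a subgraph without a $4$-cycle, oriented as in $D(n,2)$. Any two vertices have at most one common neighbor in $Q$. So at most $M_m^2$ vertices of level $m$ have two or more out-neighbors in $Q$. Let $A_m$ be the set of their labels. Then $\chi(A_m)\le|A_m|\le T_m$.

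By Theorem~\ref{thm:layered}(b), the active vertices can be colored with three colors. The remaining vertices have out-degree at most $1$ in the acyclic digraph $Q$. They therefore induce a forest in $Q$, which needs two more colors.
\end{proof}

\end{document}
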